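\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmk}{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[Local mass of affine Toda systems]{Affine Toda systems: a short proof of the local mass formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local mass records how much of each component concentrates when solutions of a Toda system blow up. Cui, Nie and Yang \cite{CNY} proved that, for the affine systems of type $\mathbf A$ and $\mathbf C^t$ with a singular source, it belongs to an orbit of the affine Weyl group up to even integers. We give a short proof which uses no bubble decomposition, no classification of entire solutions and no Pohozaev identity. A solution defines holomorphic curves in the fundamental highest weight modules, and the mass is read off from their monodromy along one short circle. The same argument covers every affine type, needs only a bound on the total mass, and shows that the even integers can be taken nonnegative.
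\end{abstract}
\maketitle

\section{Introduction and main results}\label{S1}

Toda systems are integrable equations attached to Lie algebras, with origins in field theory and in the geometry of harmonic maps, see \cite{LS}. This article concerns the system
\begin{equation}\label{toda}
\Delta u_i+\sum_{j\in I}k_{ij}e^{u_j}=4\pi\alpha_i\delta_0\ \text{ in }B_1\subseteq\mathbb R^2,\qquad i\in I=\{1,\cdots,n+1\},
\end{equation}
where $\alpha_i>-1$ and $(k_{ij})$ is a generalized Cartan matrix of affine type. The two main examples have $n\ge2$ and $k_{ii}=2$, and their other nonzero entries are as follows.
\begin{itemize}
\item Type $\mathbf A$: $k_{ij}=-1$ if $j\equiv i\pm1 \pmod{n+1}$.
\item Type $\mathbf C^t$: $k_{12}=k_{n+1,n}=-2$, and $k_{ij}=-1$ for the remaining pairs with $|i-j|=1$.
\end{itemize}
Let $\mathbf u^k=(u^k_1,\cdots,u^k_{n+1})$ be a sequence of solutions such that
\begin{equation}\label{bound}
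\int_{B_1}e^{u_i^k}\,\dd x\le C,\qquad i\in I.
\end{equation}
Its local mass $\bm\sigma=(\sigma_1,\cdots,\sigma_{n+1})$ is defined, along a subsequence, by
\begin{equation}\label{mass}
\sigma_i=\frac1{2\pi}\lim_{r\to0}\lim_{k\to+\infty}\int_{B_r}e^{u_i^k}\,\dd x .
\end{equation}

The study of local masses goes back to Brezis-Merle \cite{BM} and Li-Shafrir \cite{LiSh} for the Liouville equation. Systems of rank two were treated by Jost-Lin-Wang \cite{JLW} and Lin-Wei-Yang-Zhang \cite{LWYZ}, among others. Lin-Yang-Zhong \cite{LYZ} described the local masses of the $\mathbf A_n$, $\mathbf B_n$, $\mathbf C_n$ and $\mathbf G_2$ systems by the Weyl group. In the affine case, Liu-Wang \cite{LW} and Cui-Wei-Yang-Zhang \cite{CWYZ} analyzed the $\mathbf B_2^{(1)}$ system, and Cui-Nie-Yang \cite{CNY} settled the types $\mathbf A$ and $\mathbf C^t$ in every rank. The proof in \cite{CNY} selects the bubbling disks and merges them scale by scale. At each scale it applies the classification theorem of \cite{LWY} or the quantization theorem of \cite{LYZ} to a limiting system, and then identifies the change of mass with a word in the affine Weyl group.

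Recently Nie \cite{Nie} found that, for simple Lie algebras, the intermediate scales can be skipped: it suffices to compare the source with one circle surrounding the whole concentration. His comparison rests on the holomorphic $W$-invariants of a finite-dimensional Lie algebra, and affine systems are not covered by it. Our purpose is to give a one-circle proof in the affine case.

Put $\mu_i=1+\alpha_i>0$ and $\bm\mu=(\mu_1,\cdots,\mu_{n+1})$. Following \cite{CNY}, let $\Gamma(\bm\mu)$ be the smallest subset of $\mathbb R^{n+1}$ which contains $\mathbf 0$ and is preserved by the maps $\mathfrak R_i$, $i\in I$, where
\begin{equation}\label{R}
(\mathfrak R_i\bm\sigma)_j=
\begin{cases}
2\mu_i-\sum\limits_{l\in I}k_{il}\sigma_l+\sigma_i,&\text{if }j=i,\\
\sigma_j,&\text{if }j\ne i.
\end{cases}
\end{equation}
For the two examples above this is the set called $\Gamma_{\mathbf A}(\bm\mu)$, respectively $\Gamma_{\mathbf C^t}(\bm\mu)$, in \cite{CNY}.

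\begin{theorem}\label{main}
Let $(k_{ij})$ be a generalized Cartan matrix of affine or finite type. Let $\bm\sigma$ be the local mass of a sequence of solutions of \eqref{toda} satisfying \eqref{bound}. Then for some $\hat{\bm\sigma}\in\Gamma(\bm\mu)$,
\[
\sigma_i=\hat\sigma_i+2m_i,\qquad m_i\in\mathbb N\cup\{0\},\qquad\forall\ i\in I.
\]
\end{theorem}

\begin{rmk}
Theorem \ref{main} contains \cite[Theorems 1.1 and 1.2]{CNY}. Those results treat the types $\mathbf A$ and $\mathbf C^t$ and give $m_i\in\mathbb Z$. They also assume a linear relation among the $u_i^k$, bounded oscillation on $\partial B_1$, and that $0$ is the only blow-up point. None of these assumptions is used here. The affine $\mathbf B$ type, left open in \cite{CNY}, is included. Since $m_i\ge0$, Lemma \ref{orbit} below also shows that a bounded set contains only finitely many possible local masses.
\end{rmk}

\begin{rmk}
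Under \eqref{bound} alone the integers $m_i$ are needed even for the Liouville equation, see \cite{Chen}. In finite type they can be removed under the usual blow-up hypotheses, which include bounded boundary oscillation \cite{Nie}. We do not decide whether the same holds in affine type, and we do not consider equations with variable coefficients.
\end{rmk}

The idea of the proof is the following. Each component $u_j$ gives a multivalued holomorphic curve in the $j$-th fundamental module. The monodromy of this curve is $e^{2\pi\ii D}$, where $D\ge0$ is an operator with discrete spectrum that depends on $\bm\mu$ but not on the solution. On a circle which is short in the metric $e^{u_j}|\dd z|^2$, the curve is almost an eigenvector of the monodromy, and the phase of the eigenvalue is $\pi$ times the enclosed mass. The mass also bounds the mean value of $D$, so these vectors converge to a true eigenvector. Finally, the Casimir identity shows that the leading weights of the limits come from a single element of the Weyl group.

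Several ingredients are classical. The zero curvature form of \eqref{toda} and its use in highest weight modules are due to Leznov-Saveliev \cite{LS}. For simple Lie algebras, fundamental representations and the associated holomorphic curves were used to compute the masses of entire solutions in \cite{KLNW,LMNSWX}. Lemma \ref{growth} is an estimate of the kind introduced by Goodman-Wallach \cite{GW}, and Lemma \ref{leading} adapts the use of Kostant's quadratic relations by Peterson-Kac \cite{PK}. Both lemmas are proved below. We quote only elliptic regularity and three textbook facts on Kac-Moody algebras, listed in Section \ref{S21}.

The article has three further sections. Section \ref{S2} contains the analysis, which concerns a single solution. Section \ref{S3} contains two algebraic lemmas. Section \ref{S4} combines them to prove Theorem \ref{main}.

We write $B_r$ for the disk of radius $r$ centered at $0$, identify $\mathbb R^2$ with $\mathbb C$, and set $\ii=\sqrt{-1}$. Inner products are linear in the first variable. Subsequences are not relabeled.

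\section{Holomorphic curves and monodromy}\label{S2}

\subsection{Highest weight modules}\label{S21}
Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be the Kac-Moody algebra with Chevalley generators $E_j,F_j$, coroots $H_j\in\mathfrak h$ and linearly independent simple roots $\gamma_j\in\mathfrak h^*$, where $\gamma_j(H_l)=k_{jl}$. Thus
\begin{equation}\label{chev}
[E_j,F_l]=\delta_{jl}H_j,\quad [H_l,E_j]=k_{jl}E_j,\quad [H_l,F_j]=-k_{jl}F_j,\quad [H_j,H_l]=0.
\end{equation}
The Weyl group $W$ is generated by the reflections $r_j\lambda=\lambda-\lambda(H_j)\gamma_j$. Fix real weights $\Lambda_j$ with $\Lambda_j(H_l)=\delta_{jl}$ and put $\rho=\sum_j\Lambda_j$. Let $Q_+$ be the set of combinations of the $\gamma_j$ with nonnegative integer coefficients. We use the following facts from \cite{Kac}, in which $\Lambda$ is one of the weights $\Lambda_j$ or $\Lambda_j+\Lambda_l$.

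\begin{enumerate}[(K1)]
\item There is a $W$-invariant symmetric bilinear form on $\mathfrak h^*$ with $(\lambda|\gamma_j)=c_j\lambda(H_j)$ for some $c_j>0$. It is positive semidefinite on the real span of the $\gamma_j$. See \cite[Chapters 2--4]{Kac}.

\item The irreducible module $L(\Lambda)$ of highest weight $\Lambda$ is a direct sum of finite-dimensional weight spaces. Its weights form a $W$-invariant subset of $\Lambda-Q_+$. It has a positive definite inner product, unique up to scale, for which the weight spaces are orthogonal and $E_j^*=F_j$. See \cite[Chapter 9, Proposition 10.1 and Theorem 11.7]{Kac}.

\item (Casimir identity.) There is a basis $\{Z_a\}$ of $\mathfrak n_+$ consisting of root vectors, independent of $\Lambda$, such that every unit vector $\xi\in L(\Lambda)$ of weight $\lambda=\Lambda-\beta$ satisfies
\begin{equation}\label{casimir}
2\sum_a\|Z_a\xi\|^2=(\Lambda+2\rho|\Lambda)-(\lambda+2\rho|\lambda)=2(\Lambda+\rho|\beta)-(\beta|\beta).
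\end{equation}
This is \cite[Corollary 2.6]{Kac}, written in a basis which is orthonormal for the Hermitian form of \cite[Theorem 11.7]{Kac}.
\end{enumerate}

Let $V_j=L(\Lambda_j)$, with a highest weight vector $v_j$ of norm one. By \eqref{chev},
\begin{equation}\label{vac}
E_lv_j=0,\qquad H_lv_j=\delta_{jl}v_j,\qquad \|F_lv_j\|=\delta_{jl}.
\end{equation}
Let $V_{jl}$ be the submodule of $V_j\otimes V_l$ generated by $v_j\otimes v_l$. It is a highest weight module in which every submodule has an invariant orthogonal complement, so $V_{jl}\cong L(\Lambda_j+\Lambda_l)$.

In the sequel $V$ is one of the modules $V_j$ or $V_j\otimes V_l$, $\Lambda$ is its highest weight, and $\overline V$ is its Hilbert space completion. For $x\in\overline V$ and $\beta\in Q_+$, let $x_\beta$ be the component of $x$ of weight $\Lambda-\beta$. Let $\mu$ be the linear function on the span of the roots with $\mu(\gamma_j)=\mu_j$, and define
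\[
Dx=\sum_{\beta\in Q_+}\mu(\beta)x_\beta .
\]
Because all $\mu_j$ are positive, $D\ge0$, and $D$ has finitely many eigenvalues, counted with multiplicity, in any bounded interval. For $c\in\mathbb C$,
\begin{equation}\label{conj}
e^{cD}F_je^{-cD}=e^{c\mu_j}F_j,\qquad e^{cD}E_je^{-cD}=e^{-c\mu_j}E_j,\qquad e^{cD}H_je^{-cD}=H_j.
\end{equation}

\subsection{Linear differential equations}
The generators may be unbounded on $V$. We check that linear differential equations can nevertheless be solved by the usual series. Put $\|x\|_p=\|e^{pD}x\|$, and let $\mathcal V\subseteq\overline V$ be the Fr\'echet space on which these norms are finite for all $p\ge0$. Fix a norm $|\cdot|$ on the finite-dimensional space $\mathfrak s=\mathrm{span}\{E_j,F_j,H_j\mid j\in I\}$.

\begin{lemma}\label{growth}
For each $p\ge0$ there is a constant $C_p$ such that, for all $T_1,\cdots,T_m\in\mathfrak s$ and $x\in\mathcal V$,
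\[
\|T_1\cdots T_mx\|_p\le(C_p\sqrt m)^m\,|T_1|\cdots|T_m|\,\|x\|_{p+1}.
\]
\end{lemma}

\begin{proof}
Let $\xi\in V_l$ be a unit vector of weight $\Lambda_l-\beta$. Each $E_j$ is a multiple of some $Z_a$, and $(\beta|\beta)\ge0$. Hence \eqref{casimir} bounds both $\|E_j\xi\|^2$ and $(\beta|\beta)$ by $C\mu(\beta)$. Taking adjoints gives $\|F_j\xi\|^2\le C\mu(\beta+\gamma_j)$, and the Cauchy-Schwarz inequality in (K1) gives $\beta(H_j)^2\le C(\beta|\beta)$. Each generator sends distinct weight spaces to distinct weight spaces. Therefore
\[
\|Tx\|\le C|T|\,\|(1+D)^{1/2}x\|,\qquad T\in\mathfrak s,
\]
on each $V_l$, and hence on each $V_j\otimes V_l$. Using \eqref{conj} and $(1+d)^{1/2}\le\sqrt m\,e^{d/m}$ for $d\ge0$, we get $\|Tx\|_q\le C_p\sqrt m\,|T|\,\|x\|_{q+1/m}$ for $0\le q\le p+1$. Apply this $m$ times.
\end{proof}

Let $A:(-\infty,0]\to\mathfrak s$ be continuous and integrable. For $-\infty\le s\le t\le0$ set
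\begin{equation}\label{series}
U(s,t)=1+\sum_{m\ge1}\int_{s<t_1<\cdots<t_m<t}A(t_1)\cdots A(t_m)\,\dd t_1\cdots\dd t_m .
\end{equation}
By Lemma \ref{growth}, the $m$-th term applied to $x$ has $\|\cdot\|_p$ norm at most
\begin{equation}\label{major}
\frac1{m!}\Big(C_p\sqrt m\int_s^t|A|\Big)^m\|x\|_{p+1},
\end{equation}
and this is summable since $m!\ge(m/e)^m$. So the series converges on $\mathcal V$ and can be differentiated term by term, which gives $\partial_tU=UA(t)$ and $\partial_sU=-A(s)U$.

Suppose moreover that $A^*=-A$. Then every solution of $\partial_sy=-A(s)y$ in $\mathcal V$ has constant norm, and in particular is determined by its value at $s=t$. It follows that $U$ is an isometry and that $Uv_j\otimes Uv_l=U(v_j\otimes v_l)$. Every term of the series for $U(v_j\otimes v_l)$ lies in $V_{jl}$. Hence
\begin{equation}\label{cartan}
Uv_j\otimes Uv_l\in\overline{V_{jl}}.
\end{equation}
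These conclusions persist for $s=-\infty$ by continuity.

\subsection{The estimate on one circle}
For a solution $\mathbf u$ of \eqref{toda} with $e^{u_j}\in L^1(B_1)$ for all $j$, and for $0<r<1$, put
\[
\sigma_j(r)=\frac1{2\pi}\int_{B_r}e^{u_j}\,\dd x,\qquad \ell_j(r)=\frac12\int_{\partial B_r}e^{u_j/2}\,\dd S.
\]

\begin{proposition}\label{circle}
For every such $\mathbf u$ and $r$ there are unit vectors $x_j,y_j\in\overline{V_j}$ such that, for all $j,l\in I$,
\begin{enumerate}[(a)]
\item $x_j\otimes x_l\in\overline{V_{jl}}$;
\item $\|e^{2\pi\ii D}x_j-e^{\pi\ii\sigma_j(r)}x_j\|\le\ell_j(r)$;
\item $\|x_j-y_j\|\le\ell_j(r)$ and $2\|D^{1/2}y_j\|^2\le\sigma_j(r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first recall the regularity of $\mathbf u$. If $\Delta\varphi\in L^1$ in a disk and $\varphi$ vanishes on its boundary, then $e^{|\varphi|}\in L^p$ for all finite $p$, by \cite[Corollary 1]{BM}. Since $\alpha_j>-1$, it follows that $e^{u_j}\in L^q_{\mathrm{loc}}(B_1)$ for some $q>1$, and that $\mathbf u$ is smooth away from $0$.

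Replacing $u_j(z)$ by $u_j(rz)+2\log r$, we may assume that the circle in question is $\partial B_1$ and that $\mathbf u$ is defined in a larger disk. The constants in this proof may depend on $\mathbf u$; none of them appears in (a)--(c).
\medskip

\noindent\textbf{Step 1.} We write the system as a zero curvature equation. Let $\Delta\varphi_j=e^{u_j}$ in $B_1$, with $\varphi_j=0$ on $\partial B_1$. Then $u_j+\sum_lk_{jl}\varphi_l-2\alpha_j\log|z|$ is harmonic in $B_1$. Write it as $2\,\mathrm{Re}\,g_j$, with $g_j$ holomorphic in $B_1$ and smooth up to the boundary. Put $z=e^\zeta$, where $\zeta=t+\ii\theta$ and $t\le0$, and let $\partial=\frac12(\partial_t-\ii\partial_\theta)$. On this half-plane define
\[
a_j=\frac12\exp\Big(\mu_j\zeta+g_j-\frac12\sum_lk_{jl}\varphi_l\Big).
\]
Then $|a_j|=\frac12|z|e^{u_j/2}$, and
\begin{equation}\label{first}
\partial\bar\partial\varphi_j=|a_j|^2,\qquad
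\bar\partial a_j=-\frac12a_j\sum_lk_{jl}\bar\partial\varphi_l,\qquad
a_j(\zeta+2\pi\ii)=e^{2\pi\ii\mu_j}a_j(\zeta).
\end{equation}
Since $\varphi_j$ is H\"older continuous at $z=0$, we have $a_j=O(e^{\mu_jt})$ and $\varphi_j-\varphi_j|_{z=0}=O(e^{\varepsilon t})$ for some $0<\varepsilon<\min_l\mu_l$. The interior gradient estimate for Poisson's equation, on unit disks of the $\zeta$-plane, gives $\nabla\varphi_j=O(e^{\varepsilon t})$. Hence $\nabla a_j=O(e^{\varepsilon t})$, and a second application gives $\nabla^2\varphi_j=O(e^{\varepsilon t})$.

Set
\[
P=\sum_j\Big(\frac12\partial\varphi_j\,H_j+a_jF_j\Big),\qquad
P^*=\sum_j\Big(\frac12\bar\partial\varphi_j\,H_j+\bar a_jE_j\Big).
\]
By \eqref{first} and \eqref{chev},
\[
\bar\partial P+\partial P^*=\sum_j|a_j|^2H_j-\frac12\sum_{j,l}k_{jl}\big(a_j\bar\partial\varphi_l\,F_j+\bar a_j\partial\varphi_l\,E_j\big)=[P^*,P].
\]
In terms of $A=P-P^*$ and $B=\ii(P+P^*)$, we have obtained
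\begin{equation}\label{flat}
\partial_\theta A=\partial_tB+[A,B],\qquad |A|+|B|+|\partial_\theta A|\le Ce^{\varepsilon t}.
\end{equation}

\noindent\textbf{Step 2.} We construct the holomorphic curves. For each $\theta$, let $U$ be the series \eqref{series} of $A(\cdot,\theta)$, and put $\Phi(t,\theta)=U(-\infty,t)$. This is an isometry, and $\partial_t\Phi=\Phi A$. By Lemma \ref{growth} and the bound in \eqref{flat}, the series can be differentiated term by term in $\theta$. Suppressing $\theta$ and using \eqref{flat}, we find on $\mathcal V$ that
\[
\partial_\theta\Phi(t)=\int_{-\infty}^t\Phi(s)\,\partial_\theta A(s)\,U(s,t)\,\dd s
=\int_{-\infty}^t\partial_s\big(\Phi(s)B(s)U(s,t)\big)\,\dd s=\Phi(t)B(t).
\]
Thus $\bar\partial\Phi=\frac12\Phi(A+\ii B)=-\Phi P^*$.

Define $x_j=\Phi(0,0)v_j$. Then (a) follows from \eqref{cartan}. For the rest of the proof fix $j$ and consider
\[
X=e^{\varphi_j/2}\Phi v_j.
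\]
We claim that
\begin{equation}\label{curve}
\bar\partial X=0,\qquad X(\zeta+2\pi\ii)=e^{2\pi\ii D}X(\zeta),\qquad \|e^{-tD}X\|\le C.
\end{equation}
The first identity holds because $P^*v_j=\frac12\bar\partial\varphi_j\,v_j$. By \eqref{first} and \eqref{conj}, the shift $\theta\mapsto\theta+2\pi$ conjugates $A$, and hence $\Phi$, by $e^{2\pi\ii D}$. As $Dv_j=0$, this gives the second identity. Finally, $e^{-tD}\Phi(t,\theta)v_j$ is obtained by applying to $v_j$ the series \eqref{series} of $s\mapsto e^{-tD}A(s,\theta)e^{tD}$ over $(-\infty,t]$. In this function the coefficient of $F_l$ is $O(e^{\mu_l(s-t)})$, and the other coefficients are $O(e^{\varepsilon s})$. The integral of its norm over $(-\infty,t]$ is therefore bounded independently of $t$ and $\theta$, and \eqref{major} gives the third assertion.
\medskip

\noindent\textbf{Step 3.} We prove (b). On the line $t=0$ we have $\varphi_j=0$, so $X=\Phi v_j$ is a unit vector. By \eqref{vac},
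\begin{equation}\label{tangent}
-\ii\,\partial_\theta X=\frac12\partial_t\varphi_j\,X+a_j\Phi F_jv_j\qquad\text{on }t=0,
\end{equation}
where $\Phi F_jv_j$ is a unit vector orthogonal to $X$. Let $\psi(\theta)=\frac12\int_0^\theta\partial_t\varphi_j(0,\theta')\,\dd\theta'$. The divergence theorem gives $\psi(2\pi)=\pi\sigma_j(r)$. By \eqref{tangent}, the derivative of $e^{-\ii\psi(\theta)}X(\ii\theta)$ has norm $|a_j|=\frac12e^{u_j/2}$. Hence
\begin{equation}\label{short}
\|e^{-\ii\psi(\theta)}X(\ii\theta)-x_j\|\le\ell_j(r),\qquad 0\le\theta\le2\pi.
\end{equation}
Since $X(2\pi\ii)=e^{2\pi\ii D}x_j$, the case $\theta=2\pi$ is (b).
\medskip

\noindent\textbf{Step 4.} We prove (c). By \eqref{curve}, each $e^{-\mu(\beta)\zeta}X_\beta$ is a single-valued bounded holomorphic function of $z\in B_1\setminus\{0\}$, of class $C^1$ up to $\partial B_1$. Its singularity at $0$ is removable, so
\[
X_\beta=\sum_{m\ge0}b_{\beta,m}\,e^{(\mu(\beta)+m)\zeta}
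\]
for some vectors $b_{\beta,m}$. Take the inner product of \eqref{tangent} with $X$, integrate, and apply Parseval's identity in each weight space. On $t=0$ this gives
\[
\pi\sigma_j(r)=\int_0^{2\pi}\langle-\ii\,\partial_\theta X,X\rangle\,\dd\theta
=2\pi\sum_{\beta,m}\big(\mu(\beta)+m\big)\|b_{\beta,m}\|^2
\ge\int_0^{2\pi}\|D^{1/2}X\|^2\,\dd\theta .
\]
Thus $2\|D^{1/2}X(\ii\theta_0)\|^2\le\sigma_j(r)$ for some $\theta_0\in[0,2\pi]$. By \eqref{short}, the vector $y_j=e^{-\ii\psi(\theta_0)}X(\ii\theta_0)$ satisfies (c).
\end{proof}

\section{The set $\Gamma(\bm\mu)$ and extremal weights}\label{S3}

In this section we express $\Gamma(\bm\mu)$ by the weights $w\Lambda_j$, and show that condition (a) of Proposition \ref{circle} produces such weights. For $w\in W$ define $\bm\sigma^w$ by
\[
\sigma^w_j=2\mu(\Lambda_j-w\Lambda_j),\qquad j\in I.
\]

\begin{lemma}\label{orbit}
$\Gamma(\bm\mu)=\{\bm\sigma^w\mid w\in W\}$.
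\end{lemma}

\begin{proof}
The weight $\gamma_i-\sum_lk_{il}\Lambda_l$ vanishes on every $H_j$, so $W$ fixes it. This gives $2\mu(w\gamma_i)=2\mu_i-\sum_lk_{il}\sigma^w_l$. Since $r_i\Lambda_j=\Lambda_j-\delta_{ij}\gamma_i$, we also have $\sigma_j^{wr_i}=\sigma_j^w+2\delta_{ij}\mu(w\gamma_i)$. Comparing with \eqref{R}, we get $\bm\sigma^{wr_i}=\mathfrak R_i\bm\sigma^w$. The identity of $W$ gives the vector $\mathbf 0$, and the lemma follows.
\end{proof}

\begin{lemma}\label{leading}
Let $x_j\in\overline{V_j}$ be unit vectors with $x_j\otimes x_l\in\overline{V_{jl}}$ for all $j,l\in I$. Then there is $w\in W$ such that, for every $j$, the vector $x_j$ has a nonzero component of weight $w\Lambda_j$, and $\sigma_j^w\le2\|D^{1/2}x_j\|^2$.
\end{lemma}

\begin{proof}
Order $Q_+$ by the value of $\mu$, breaking ties lexicographically. This is a well-ordering compatible with addition. Let $\beta_j$ be the least $\beta$ with $(x_j)_\beta\ne0$. Let $\xi_j$ be this component, normalized to length one, and let $\lambda_j=\Lambda_j-\beta_j$ be its weight. By minimality, $\mu(\beta_j)\le\|D^{1/2}x_j\|^2$. So it suffices to find $w$ with $\lambda_j=w\Lambda_j$ for all $j$.

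Again by minimality, $(x_j\otimes x_l)_{\beta_j+\beta_l}$ is a nonzero multiple of $\xi_j\otimes\xi_l$. Hence $\xi_j\otimes\xi_l\in V_{jl}$. The vectors $Z_a\xi_j$ and $\xi_j$ have different weights and are therefore orthogonal, so
\[
\|Z_a(\xi_j\otimes\xi_l)\|^2=\|Z_a\xi_j\|^2+\|Z_a\xi_l\|^2 .
\]
Sum over $a$ and apply \eqref{casimir} in $V_{jl}$, $V_j$ and $V_l$. Only the cross terms survive, and we get $(\lambda_j|\lambda_l)=(\Lambda_j|\Lambda_l)$. Thus $\lambda=\sum_j\lambda_j$ satisfies $(\lambda|\lambda)=(\rho|\rho)$.

For any $w\in W$, each summand of
\[
\eta=\rho-w^{-1}\lambda=\sum_j(\Lambda_j-w^{-1}\lambda_j)
\]
lies in $Q_+$, by (K2). Choose $w$ to minimize $\mu(\eta)$, and put $\nu=w^{-1}\lambda$. Replacing $w$ by $wr_j$ adds $\nu(H_j)\gamma_j$ to $\eta$, so $\nu(H_j)\ge0$. Then $(\rho+\nu|\gamma_j)>0$ for every $j$, while
\[
(\rho+\nu|\eta)=(\rho|\rho)-(\nu|\nu)=0 .
\]
Hence $\eta=0$, and each of its summands vanishes.
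\end{proof}

\section{Proof of Theorem \ref{main}}\label{S4}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma_j^k(r)$ and $\ell_j^k(r)$ be the quantities of Proposition \ref{circle} for $\mathbf u^k$.
\medskip

\noindent\textbf{Step 1.} We choose short circles. By \eqref{mass} and a diagonal argument, along a subsequence there are radii $R_k\to0$ such that $\sigma_j^k(R_k)$ and $\sigma_j^k(2R_k)$ both tend to $\sigma_j$, for every $j$. The Cauchy-Schwarz inequality gives
\[
\int_{R_k}^{2R_k}\sum_j\ell_j^k(r)^2\,\frac{\dd r}r\le\pi^2\sum_j\big(\sigma_j^k(2R_k)-\sigma_j^k(R_k)\big)\longrightarrow0 .
\]
So there are $\tau_k\in[R_k,2R_k]$ with $\ell_j^k(\tau_k)\to0$ and $\sigma_j^k(\tau_k)\to\sigma_j$ for all $j$.
\medskip

\noindent\textbf{Step 2.} We pass to the limit. Let $x_j^k,y_j^k$ be the vectors given by Proposition \ref{circle} for $\mathbf u^k$ and $r=\tau_k$. By (c), for any $N>0$ the components of $y_j^k$ with $\mu(\beta)>N$ have total squared norm at most $C/N$, uniformly in $k$. The other components lie in a fixed finite-dimensional space. Hence, along a subsequence, $y_j^k$ converges in norm to a unit vector $x_j$, and so does $x_j^k$. From (a), (b), (c) and Fatou's lemma,
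\begin{equation}\label{limit}
x_j\otimes x_l\in\overline{V_{jl}},\qquad e^{2\pi\ii D}x_j=e^{\pi\ii\sigma_j}x_j,\qquad 2\|D^{1/2}x_j\|^2\le\sigma_j .
\end{equation}

\noindent\textbf{Step 3.} Let $w$ be given by Lemma \ref{leading} and put $\hat{\bm\sigma}=\bm\sigma^w$. By Lemma \ref{orbit}, $\hat{\bm\sigma}\in\Gamma(\bm\mu)$. The component of $x_j$ of weight $w\Lambda_j$ is nonzero, and $D$ acts on it by $\hat\sigma_j/2$. The second relation in \eqref{limit} therefore gives $e^{\pi\ii\hat\sigma_j}=e^{\pi\ii\sigma_j}$. The third relation and Lemma \ref{leading} give $\hat\sigma_j\le\sigma_j$. Thus $\sigma_j-\hat\sigma_j$ is a nonnegative even integer for every $j\in I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, \emph{Comm. Partial Differential Equations} 16 (1991), 1223--1253.

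\bibitem{Chen} X. Chen, Remarks on the existence of branch bubbles on the blowup analysis of equation $-\Delta u=e^{2u}$ in dimension two, \emph{Comm. Anal. Geom.} 7 (1999), 295--302.

\bibitem{CNY} L. Cui, Z. Nie and W. Yang, Affine Toda system of $\mathbf A$ and $\mathbf C^t$ type: compactness and affine Weyl group, arXiv:2305.01221.

\bibitem{CWYZ} L. Cui, J. Wei, W. Yang and L. Zhang, The blow-up analysis on $\mathbf B_2^{(1)}$ affine Toda system: local mass and affine Weyl group, arXiv:2206.10409.

\bibitem{GW} R. Goodman and N. R. Wallach, Structure and unitary cocycle representations of loop groups and the group of diffeomorphisms of the circle, \emph{J. Reine Angew. Math.} 347 (1984), 69--133.

\bibitem{JLW} J. Jost, C.-S. Lin and G. Wang, Analytic aspects of the Toda system. II. Bubbling behavior and existence of solutions, \emph{Comm. Pure Appl. Math.} 59 (2006), 526--558.

\bibitem{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

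\bibitem{KLNW} D. Karmakar, C.-S. Lin, Z. Nie and J. Wei, Total masses of solutions to general Toda systems with singular sources, \emph{Adv. Math.} 447 (2024); arXiv:1605.07759.

\bibitem{LS} A. N. Leznov and M. V. Saveliev, \emph{Group-theoretical methods for integration of nonlinear dynamical systems}, Birkh\"auser, 1992.

\bibitem{LMNSWX} F. Li, J. Mu, Z. Nie, Y. Shi, C. Wei and B. Xu, Conical singularities of Toda solutions with one finite-energy component and classification on the punctured plane, arXiv:2611.11919.

\bibitem{LiSh} Y. Y. Li and I. Shafrir, Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two, \emph{Indiana Univ. Math. J.} 43 (1994), 1255--1270.

\bibitem{LWYZ} C.-S. Lin, J. Wei, W. Yang and L. Zhang, On rank-2 Toda systems with arbitrary singularities: local mass and new estimates, \emph{Anal. PDE} 11 (2018), 873--898.

\bibitem{LWY} C.-S. Lin, J. Wei and D. Ye, Classification and nondegeneracy of $SU(n+1)$ Toda system with singular sources, \emph{Invent. Math.} 190 (2012), 169--207.

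\bibitem{LYZ} C.-S. Lin, W. Yang and X. Zhong, A priori estimates of Toda systems, I: the Lie algebras of $\mathbf A_n$, $\mathbf B_n$, $\mathbf C_n$ and $\mathbf G_2$, \emph{J. Differential Geom.} 114 (2020), 337--391.

\bibitem{LW} L. Liu and G. Wang, The blow-up analysis of an affine Toda system corresponding to superconformal minimal surfaces in $\mathbb S^4$, arXiv:2011.01425.

\bibitem{Nie} Z. Nie, Analysis of blowup masses in constant-coefficient Toda systems: $W$-invariants and Weyl orbits, arXiv:2610.38905.

\bibitem{PK} D. H. Peterson and V. G. Kac, Infinite flag varieties and conjugacy theorems, \emph{Proc. Nat. Acad. Sci. U.S.A.} 80 (1983), 1778--1782.

\end{thebibliography}
\end{document}
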